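# Robinson–Schensted shapes of permutations with distinct cycle lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Robinson–Schensted shapes of the permutations of any given cycle type with distinct parts. Apart from one infinite family and two sporadic exceptions, a shape occurs if and only if it obeys two simple bounds on its first row and its first column. This proves a conjecture of Du Preez, Erickson, Feigert, Hunziker, Meddaugh, Minyard, Sepanski and Rosengartner. We also classify all cycle types, with or without repeated parts, for which these bounds are the only restriction.

## 1. Introduction

The *Robinson–Schensted correspondence* [6, 8] (see [7, Sec. 3.1]) sends a permutation of $\{1,\dots,n\}$ to a pair of standard Young tableaux. Their common shape is a partition of $n$, called the *shape* of the permutation. By theorems of Schensted [8] and Greene [5], it records the lengths of unions of increasing and of decreasing subsequences. A second partition of $n$ attached to a permutation is its *cycle type*. It is natural to ask for the set $\mathcal S_\alpha$ of shapes of the permutations of cycle type $\alpha$.

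For involutions, the answer is a classical result of Schützenberger [9]: the number of columns of odd length equals the number of fixed points. Other cycle types were considered only recently. Goel and Rubinstein-Salzedo [4] treated $(n)$ and $(n-1,1)$. Du Preez et al. [2] treated all cycle types with two parts. They also showed that $\mathcal S_\alpha$ always lies in the *bounding box* $\mathcal B_\alpha$, the set of partitions $\lambda$ of $n$ with
$$n-\lambda_1\ge r_2(\alpha)\qquad\text{and}\qquad n-\lambda_1'\ge r_3(\alpha)+\max\{f(\alpha)-1,0\}.\tag{1.1}$$
Here $r_i(\alpha)$ is the number of parts of $\alpha$ that are at least $i$, and $f(\alpha)$ is the number of parts equal to $1$. They posed the problem of classifying the cycle types with $\mathcal S_\alpha=\mathcal B_\alpha$, and they predicted the following (see [2, Sec. 1 and Conj. 6.1]).

**Conjecture** (Du Preez et al.). *If $\alpha_1>\dots>\alpha_r>1$ and $r\ge3$, then $\mathcal S_\alpha=\mathcal B_\alpha$.*

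Theorem 9 in Section 4 determines $\mathcal S_\alpha$ for every $\alpha$ with distinct parts, a part $1$ being allowed, and thus proves the conjecture. Theorem 10 solves the classification problem for all cycle types.

As in [2], we look for permutations that are column words of standard tableaux. We encode them by collections of necklaces, following Gessel and Reutenauer [3]. The version with decreasing blocks that we need goes back to Steinhardt [10]; see also Archer and Elizalde [1]. In this encoding the cycle type is visible at once, and the tableau property can be checked almost one cycle at a time. Section 2 describes the encoding, Section 3 contains the criteria and some special shapes, and Section 5 comments on repeated parts and on what remains open.

## 2. Definitions and notation

We write $\lambda'$ for the conjugate of a partition $\lambda$. A partition $\alpha$ is *strict* if its parts are distinct, and $a\in\alpha$ means that $a$ is a part of $\alpha$.

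**Theorem 1** (Greene [5]). *If $\sigma$ has shape $\lambda$, then the largest size of a union of $k$ increasing (respectively decreasing) subsequences of $\sigma$ is $\lambda_1+\dots+\lambda_k$ (respectively $\lambda'_1+\dots+\lambda'_k$).*

We use two immediate consequences.

- **(G1)** If $\sigma$ splits into increasing subsequences of lengths $\lambda_1,\lambda_2,\dots$, and also into decreasing subsequences of lengths $\lambda'_1,\lambda'_2,\dots$, then $\sigma$ has shape $\lambda$.
- **(G2)** The *direct sum* $\sigma\oplus\tau$ is the word $\sigma$ followed by a shifted copy of $\tau$. Its cycles are those of $\sigma$ and $\tau$ together, and the columns of its shape are those of the two shapes together.

The first inequality in (1.1) is automatic if $\lambda$ has no column of length $1$, since then $n-\lambda_1\ge n/2$. For strict $\alpha$, the second reads $n-\lambda_1'\ge r_3(\alpha)$.

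We call a pair $(\alpha,\lambda)$, with $\alpha$ strict, *exceptional* in the following three cases:

- **(E1)** $1\in\alpha$ and $\lambda=(n/2,n/2)$;
- **(E2)** $\alpha=(4,2)$ and $\lambda=(2,2,2)$;
- **(E3)** $\alpha=(5,3)$ and $\lambda=(2,2,2,2)$.

**Theorem 2** ([2, Theorems 1.1, 2.1, 2.2], [4]). *We have $\mathcal S_\alpha\subseteq\mathcal B_\alpha$ for all $\alpha$. If $\alpha$ is strict with at most two parts, then $\mathcal S_\alpha$ consists of those $\lambda\in\mathcal B_\alpha$ for which $(\alpha,\lambda)$ is not exceptional.*

Now let $\alpha$ be strict, and let $\lambda$ have at least two rows. Put $c=\lambda_2$ and $e=\lambda_1-\lambda_2$. Thus $\lambda$ consists of columns of lengths $h_1\ge\dots\ge h_c\ge2$, followed by a *tail* of $e$ columns of length $1$.

We use the alphabet $1<2<\dots<c<\ast$, and identify $\ast$ with $c+1$. Two infinite words are compared at the first position where they differ. The word with the smaller letter there is the smaller word if the number of preceding letters other than $\ast$ is even, and the larger word otherwise. So prefixing a letter $j\le c$ reverses the order, while prefixing $\ast$ preserves it.

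A *necklace* is a cyclic word that either is not a proper power, or is $jj$ with $j\le c$. The necklaces $j$ and $jj$ are called *short*. An *ornament* for $(\alpha,\lambda)$ consists of one necklace of length $a$ for each $a\in\alpha$, with altogether $h_j$ letters $j$ for each $j\le c$, and $e$ letters $\ast$. A *bead* is an occurrence of a letter.

Reading around its necklace, starting with the bead itself, each bead yields an infinite word. We number the beads $1,\dots,n$ in increasing order of their words. Ties occur only among the beads of $j$ and $jj$; there we put the bead of $j$ between the two beads of $jj$.

Let $\sigma$ send each bead to its successor on its necklace. Then $\sigma$ has cycle type $\alpha$. We call $\sigma(b)$ the *value* of the bead $b$. We write $j|w$ for a bead $j$ whose successor has a word beginning with $w$. A bead is *rising* or *falling* if the next letter is larger or smaller, respectively.

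The beads with a given letter form an interval. On it, $\sigma$ is increasing if the letter is $\ast$, and decreasing otherwise. Let $P$ be the filling of $\lambda$ whose $j$-th column contains the values of the beads $j$, and whose tail contains the values of the beads $\ast$, in increasing order. Then $\sigma$ is the column word of $P$: the columns are read upwards, from left to right. By (G1), *if $P$ is standard, then $\lambda\in\mathcal S_\alpha$.*

For example, let $\alpha=(5,4,3,2)$ and $\lambda=(5,3,3,3)$. The ornament $\{11112,\ 2223,\ 33\ast,\ 3\ast\}$ gives
$$\sigma=8\;4\;2\;1\;\;12\;7\;5\;3\;\;14\;13\;9\;6\;\;10\;11,\qquad P=\begin{matrix}1&3&6&10&11\\2&5&9\\4&7&13\\8&12&14\end{matrix}\tag{2.1}$$

A *tent* with *bottom* $i$ and *top* $k>i$ is a necklace
$$i^{\,p}\,(i+1)^{p_{i+1}}\cdots(k-1)^{p_{k-1}}\;k^{\,q}\,(k-1)^{q_{k-1}}\cdots(i+1)^{q_{i+1}}$$
in which all exponents are positive. The bottom is *sharp* if $p=1$, and the top is *sharp* if $q=1$. A multiset with underlying set $\{i,\dots,k\}$ can be arranged into a tent if each letter strictly between $i$ and $k$ occurs at least twice. Unless stated otherwise, we do this with all $q_j=1$.

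## 3. Auxiliary results

Throughout this section, $\alpha$ is strict.

**Lemma 3.** *The filling $P$ is standard if the following conditions hold, the first two for all $1\le j<c$.*

- **(F$_j$)** *The falling beads $j+1$ can be given distinct partners among the beads $j$, each partner having the smaller value.*
- **(R$_j$)** *All but at most $h_j-h_{j+1}$ of the rising beads $j$ can be given distinct partners among the beads $j+1$, each partner having the larger value.*
- **(T)** *Some bead $c$ has a smaller value than every bead $\ast$.*

*Proof.* Condition (T) takes care of the tail. Suppose that $P(i,j)>P(i,j+1)$ with $j<c$.

If $P(i,j+1)\le h_1+\dots+h_j$, then the top $i$ entries of column $j+1$ are values of falling beads. By (F$_j$), column $j$ has $i$ entries less than $P(i,j+1)$, a contradiction.

Otherwise, the $h_j-i+1$ lowest entries of column $j$ are values of rising beads. By (R$_j$), column $j+1$ has $h_{j+1}-i+1$ entries greater than $P(i,j)$, again a contradiction. ∎

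Note that (T) holds if there is a falling bead $c$ and no $\ast$ is followed by a letter less than $c$.

**Lemma 4.** *Consider an ornament consisting of tents and short necklaces. Condition* (F$_j$) *holds if there are at least as many tents with top $j$ as with sharp bottom $j$. Condition* (R$_j$) *holds if the number of tents with sharp top $j+1$ exceeds the number of tents with bottom $j+1$ by at most $h_j-h_{j+1}$.*

*Proof.* A tent containing $j$ and $j+1$ has one falling bead $j+1$ and one rising bead $j$.

If the bottom is less than $j$, we pair the falling bead $j+1$ with the falling bead $j$ of the same tent. If the bottom is $j$ and not sharp, we pair $(j+1)|jj$ with $j|j(j+1)$. If it is sharp, we use the falling bead $j$ of a tent with top $j$.

Similarly, if the top is greater than $j+1$, we pair the rising bead $j$ with the rising bead $j+1$ of the same tent. If the top is $j+1$ and not sharp, we pair $j|(j+1)(j+1)$ with $(j+1)|(j+1)j$. If it is sharp, we use the rising bead $j+1$ of a tent with bottom $j+1$, as long as one is left. ∎

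The next lemma repairs one particular failure of (R$_{c-1}$).

**Lemma 5.** *Let $c\ge2$, $h_c=3$ and $e=0$. Suppose that an ornament contains the necklace $cc$, that the third bead $c$ is preceded and followed by $c-1$, and that all conditions of Lemma 3 hold except possibly* (R$_{c-1}$)*. Suppose further that there are two beads $c-1$, each of which is falling or of the form $(c-1)|(c-1)c$. Then $\lambda\in\mathcal S_\alpha$.*

*Proof.* Delete $cc$. The last column now has length $1$, and there is only one rising bead $c-1$, so (R$_{c-1}$) holds. The proof of Lemma 3 did not use $h_c\ge2$. Hence we obtain the column word $\sigma$ of a standard tableau $P$ of size $n-2$.

The rising bead $c-1$ is the first bead with this letter; let $p$ be its number. By assumption, $P(1,c-1)$ and $P(2,c-1)$ are at most $p$. The bead $c$ is $n-2$. Its value $v$ is a bead $c-1$, and $v\ne p$ because its necklace does not have length $2$. Thus $v>p$.

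Adjoin two new points $p+\frac12$ and $n-1$, and let them form a $2$-cycle. In the graph of the new permutation, the points
$$(p+\tfrac12,\,n-1),\qquad(n-2,\,v),\qquad(n-1,\,p+\tfrac12)$$
form a decreasing subsequence. Consider the rows of the first $c-1$ columns of $P$ as increasing subsequences. Row $h_{c-1}\ge3$ ends at position $p$, so the first point extends it. Rows $1$ and $2$ have values at most $p$, so the other two points extend them. By (G1), the shape is $\lambda$. ∎

**Lemma 6.** *If $\alpha_1\ge3$, then every $\lambda\in\mathcal B_\alpha$ with $c=1$ lies in $\mathcal S_\alpha$.*

*Proof.* Put $m=\alpha_1$. For $a\in\alpha$ we use the necklace $1^{a-q_a}\ast^{q_a}$, where
$$q_a\in\{0,1\}\ \text{ for } a\le2,\qquad 1\le q_a\le a-1\ \text{ for } 3\le a<m,\qquad 1\le q_m\le m-2.$$
The sum of the $q_a$ ranges from $r_3(\alpha)$ to $n-r_2(\alpha)-1$, so by (1.1) it can be made equal to $e$. By increasing $q_m$ first, we ensure that $q_m\ge q_a$ for all $a$.

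A word $1\ast^q1\cdots$ decreases as $q$ increases, and $1\ast^q11\cdots<1\ast^q1\ast\cdots$. So the smallest bead has a word beginning with $1\ast^{q_m}11$. Its predecessor has the letter $1$, which gives (T). ∎

**Lemma 7.** *Let $\alpha_1\ge4$, and let $\lambda\in\mathcal B_\alpha$ have $c=2$ and $e=0$. If $(\alpha,\lambda)$ is not exceptional, then some ornament satisfies* (F$_1$) *and* (R$_1$).

*Proof.* Put $m=\alpha_1$ and $r=r_3(\alpha)\le h_2$. Let $\delta$ be the sum of the parts less than $3$, and put $R=n-\delta-2r$. We use short necklaces for the parts $1$ and $2$. For $a\ge3$ we first try tents $1^{a-b}2^b$ with $1\le b\le a-2$. By Lemma 4, it suffices that $b=1$ occurs at most $h_1-h_2$ times.

If $h_2<2r$, take all $b\le2$, with $b=1$ for $a=3$, and give the short necklaces the letter $1$. Then $h_1-h_2\ge\sum(a-2b)$, and this is at least the number of tents with $b=1$.

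Now let $h_2\ge2r$, so that $h_2\le n-h_2\le R+\delta$. Take $b=1$ for $a=3$, and $b\ge2$ for $a\ge4$. The sum of the $b$'s runs through an interval from $2r-1$ or $2r$ up to $R$, and each short necklace may be given either letter. We can therefore reach the total $h_2$, unless the interval is a single point, $\delta=2$, and $h_2=R+1$. This happens only for (E2), and for $\alpha=(4,3,2)$ with $h_2=4$. Apart from the latter case, we are done unless $3\in\alpha$ and $h_1=h_2$.

In the remaining cases we use $122$ for the part $3$. No top is sharp, so (R$_1$) holds, but the bead $2|122$ needs a partner. Choose another tent $1^p2^b$, with $p,b\ge2$, as a *host*. Its bead $1|12$ can serve as this partner, because $12211\cdots<12212\cdots$ and $1222\cdots<1221\cdots$. We then need a new partner for the falling bead $2|1^p2$ of the host.

If $m\ge6$, let the host have length $m$ and require $p\ge4$. Its bead $1|1112$ is the new partner. The sum of the $b$'s now runs through $[2r,R-1]$. Since $n\ge4r+1$, we have $h_2=n/2\ge 2r+1$, and hence $h_2\le R-1+\delta$. The total $h_2$ could be missed only if $R-1=2r$ and $\delta=2$, but then $n$ would be odd.

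If $m\le5$, then besides (E3) only the following cases are left. The host is listed first.

| $\alpha$ | ornament |
|---|---|
| $(4,3,1)$ | $1122,\ 122,\ 1$ |
| $(4,3,2)$ | $1122,\ 122,\ 11$ |
| $(4,3,2,1)$ | $1122,\ 122,\ 11,\ 2$ |
| $(5,3,2)$ | $11222,\ 122,\ 11$ |
| $(5,4,3,2)$ | $11222,\ 1122,\ 122,\ 11$ |
| $(5,4,3)$ | $1122,\ 11122,\ 122$ |

In the first five cases, the new partner of $2|112$ is a bead $1|111$ of a short necklace. In the last case, the new partner of $2|1122112$ is the bead $1|1122111$ of $11122$. ∎

**Lemma 8.** *Let $\lambda=(c,c,c)$ with $c\ge3$. If $1\notin\alpha$ and exactly one of $2$ and $3$ is a part of $\alpha$, then $\lambda\in\mathcal S_\alpha$.*

*Proof.* Let $2\in\alpha$, so that $\alpha_1\ge5$. Use $cc$, and cut the word $c\,(c-1)^3\cdots1^3$ into segments whose lengths are the other parts, beginning with $\alpha_1$. Each segment contains two different letters and can be arranged into a tent. A letter $j<c$ either lies in one tent only, or is shared by a tent with bottom $j$ and a tent with top $j$. So Lemma 4 gives all conditions except (R$_{c-1}$). The first tent contains $(c-1)(c-1)\,c\,(c-1)(c-2)$, and Lemma 5 applies.

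Let $3\in\alpha$. If some part $a$ is not divisible by $3$, cut $c^3\cdots1^3$ in the same way, beginning with the lengths $a$ and $3$. Again every segment contains two different letters, and now Lemma 4 gives all conditions. If all parts are divisible by $3$, Theorem 2 realises the cycle type $(\alpha_1,3)$, and each other part by itself, on a rectangle with three rows. We take the direct sum. ∎

## 4. The main theorems

**Theorem 9.** *Let $\alpha$ be a strict partition of $n$. A partition $\lambda$ of $n$ is the shape of a permutation of cycle type $\alpha$ if and only if*
$$n-\lambda_1\ge r_2(\alpha),\qquad n-\lambda'_1\ge r_3(\alpha),$$
*and $(\alpha,\lambda)$ is not exceptional.*

*Proof.* In a permutation without a decreasing subsequence of length $3$, every fixed point is a direct summand. Indeed, a larger entry before it would force a smaller entry after it. By (G2), for any $\alpha$ we obtain
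$$\lambda_1-\lambda_2\ge f(\alpha)\quad\text{if }\lambda\in\mathcal S_\alpha\text{ has at most two rows.}\tag{4.1}$$
This excludes (E1). The other conditions are necessary by Theorem 2.

We prove sufficiency by induction on $n$. By Theorem 2, we may assume that $\alpha$ has at least three parts. By Lemma 6, we may assume that $c\ge2$. For $\alpha=(3,2,1)$, the remaining shapes are $(4,2)$, $(3,2,1)$, $(2,2,2)$ and $(2,2,1,1)$. They are realised by $132564$, $321564$, $526143$ and $632154$.

So let $m=\alpha_1\ge4$. By Lemma 7, we may assume that $c\ge3$ or $e\ge1$. We also assume that Lemma 8 does not apply.

We build an ornament one necklace at a time. At any moment we use the following notation:

- $g_j$ is the number of unused letters $j$;
- $k$ is the largest letter with $g_k>0$;
- $U$ is the set of unused parts $a$ with $3\le a<m$, and $u=|U|$.

During Steps 1 and 2 we maintain
$$g_2+\dots+g_c+g_\ast\ge u+1,\qquad g_2\ge\dots\ge g_c,\qquad g_j\ge2\ \text{ for } j<k.\tag{4.2}$$
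These inequalities hold at the start. We work from the largest letters downwards, until $k=2$ or
$$g_1\ge2+\sum_{a\in U}(a-1).\tag{4.3}$$
The pair in (2.1) will illustrate the construction.

**Step 1. The parts 1 and 2.** If (4.3) holds after we use the necklaces $1$ and $11$ for whichever of these parts are present, we do so and go directly to Step 3.

Otherwise, the number $N=n-h_1$ satisfies $N\ge m+u-1\ge u+3$. If $e=0$ and $h_c\ge3$, then even $N\ge u+4$. This is clear for $m\ge5$, and for $m=4$ we have $u\le1$ and $N\ge6$.

Suppose that one of the following holds:

- $1\in\alpha$ and $e\ge1$;
- $2\in\alpha$, $e=0$ and $h_c=2$;
- $1,2\in\alpha$, $e=0$ and $h_c=3$.

Then the last column of $\lambda$ is the shape of the permutation $1$, $21$ or $321$, respectively. Remove this column and the corresponding parts. The new pair satisfies (1.1): the first inequality is unchanged or automatic, and the second follows from the bounds on $N$. Unless the new pair is exceptional, we conclude by induction and (G2). It is exceptional in four cases only, which Lemmas 3 and 4 settle:

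| $\alpha$ | $\lambda$ | ornament |
|---|---|---|
| $(4,2,1)$ | $(3,2,2)$ | $1122,\ 2\ast,\ 1$ |
| $(5,3,1)$ | $(3,2,2,2)$ | $11122,\ 22\ast,\ 1$ |
| $(5,3,2)$ | $(3,3,2,2)$ | $11222,\ 233,\ 11$ |
| $(5,3,2,1)$ | $(3,3,3,2)$ | $11222,\ 233,\ 11,\ 3$ |

Now suppose that none of the three holds. If $e\ge1$, then $1\notin\alpha$, and we leave the part $2$ to Step 2. If $e=0$, we proceed as follows.

- If $2\in\alpha$, we use $cc$, unless $h_c=3$ and $3\notin\alpha$. In that case we use $11$; here $h_1\ge4$, since Lemma 8 does not apply.
- Then, if $1\in\alpha$, we use the necklace $c$ if $g_c\ge3$, and the necklace $1$ if $g_c=2$. Here $h_1\ge3$, since (E1) is excluded.

Afterwards (4.2) holds. We also have $g_c\ge2$, unless $h_c=3$ and $cc$ has been used. We call this the *special case*. In it, $3\in\alpha$.

**Step 2. The large letters.** A part $a$ is *placed* by one of the following rules.

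- **(i)** If $a>g_k$, arrange the $a$ largest unused letters into a tent.
- **(ii)** If $a\le g_k$ and $k=\ast$, use $c\,\ast^{a-1}$ if $g_c\ge3$, and $cc\,\ast^{a-2}$ if $g_c=2$.
- **(iii)** If $4\le a\le g_k$ and $k\le c$, use $(k-1)^2k^{a-2}$.

We first place the part $2$ if it is present and unused. Then we go through $U$ in increasing order, for as long as $k\ge3$ and (4.3) fails. If no rule applies to the part $3$, we *skip* it, and it stays in $U$. In the example, the parts $2,3,4$ become $3\ast$, $33\ast$, $2223$, after which $k=2$.

If (4.3) fails, there are at least $m+u-1\ge a+u$ unused letters greater than $1$. So placing $a\in U$ preserves the first inequality in (4.2). For the part $2$ this follows from $N\ge u+3$. In particular, no letter $1$ is used in this step. The rules preserve the other inequalities too, except when the following situation arises.

Suppose that at some moment $g_c=0$, and all necklaces so far involve only $c$ and $\ast$. Then all of them were formed while $k=\ast$. Let $\beta$ consist of their lengths. Split the columns of $\lambda$ into two partitions: a hook $\eta$ with first column $h_c$ and tail $e-g_\ast$, and a partition $\mu$ with columns $h_1,\dots,h_{c-1}$ and tail $g_\ast$.

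Each necklace contains $c$, the last one at least twice, and each necklace of length at least $3$ contains $\ast$. Thus $\eta\in\mathcal B_\beta$, and $(\beta,\eta)$ is not exceptional. The pair $(\alpha\setminus\beta,\mu)$ satisfies the second inequality in (1.1) by (4.2). For the rest there are two possibilities.

- If $g_\ast>0$, only rule (ii) was used, so $\beta$ has $h_c-1$ parts. The first inequality in (1.1) is then inherited from $(\alpha,\lambda)$. The pair is not exceptional, since $\mu$ has a tail.
- If $g_\ast=0$, the first inequality is automatic. The last part placed was at least $3$ and none was skipped. So all remaining parts are at least $4$, and the pair is not exceptional.

In both cases we conclude by induction and (G2). From now on we assume that this situation does not arise.

We claim that at the end of Step 2 we have $k=2$ or (4.3). This is clear unless $U=\{3\}$ and $3$ was skipped. In that case we had $k=c$ and $g_c\ge3$ at its turn, so no letter $1$ was used in Step 1. If $h_1=3$, then no letter $c$ had been used either. This would force $1,2\notin\alpha$ and $\lambda=(c,c,c)$, which is the case of Lemma 8. Hence $g_1=h_1\ge4$, and (4.3) holds.

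**Step 3. The first two columns.** We now complete the ornament so that (F$_1$) and (R$_1$) hold. Let $y$ be the number of tents with bottom $2$ formed so far. Put $z=h_2-g_2$ and $d=h_1-h_2$, so that
$$d\ge g_1-g_2-z.\tag{4.4}$$
The $z$ used letters $2$ lie in these $y$ tents. Each of them contains at most two, with one possible exception: a tent from rule (i) may contain up to $m-2$, and after it we have $k=2$.

Let $t=1$ if $3\in U$, and $t=0$ otherwise.

*Case A: $k=2$ and $y=0$.* Discard the necklace $1$ or $11$, if present. Apply Lemma 7 to the first two columns and the unused parts. This pair satisfies (1.1) by (4.2).

It is not of type (E1) or (E2), since $1$ was used only if $h_1\ge3$, and $11$ only if $h_1\ge4$. In type (E3), the part $3$ would have been skipped, at a moment when $c\ge3$ and $g_3\ge\dots\ge g_c\ge3$. The part $4$ alone would then have used up exactly the letters $3,\dots,c$. This is impossible, as a tent contains two different letters.

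*Case B: $k=2$ and $y\ge1$.* There are $\rho=u+1$ unused parts. Their sum $W=g_1+g_2$ satisfies $W-4\rho\ge m-4-t$. At most $2-t$ letters $1$ have been used, and $h_1\ge h_2\ge g_2+1$. Hence $2g_1\ge W-1+t\ge4\rho-1$, so $g_1\ge2\rho$. With (4.2), this gives $\rho\le g_2\le W-2\rho$.

We can therefore finish with tents $1^{a-b}2^b$, where $1\le b\le a-2$, of which exactly $s=\max\{t,\,2\rho-g_2\}$ have $b=1$. By Lemma 4, it suffices to show that $s\le d+y$.

Suppose that $s>y$. Then $s=2\rho-g_2$, so $g_1-g_2=W-4\rho+2s\ge m-5+2s$. Since $z\le2(y-1)+m-2$, inequality (4.4) gives
$$d+y\ge2s-y-1\ge s.$$
In the example we have $\rho=s=y=1$, and the last tent is $11112$.

*Case C: $k\ge3$ and $g_2\ge u+2$.* Put $s=\max\{t,\,2u+2-g_2\}\le u$. Use $1^{a-1}2$ for $s$ elements $a\in U$, including $3$ if $t=1$. Use $1^{a-2}22$ for the others. By (4.3), at least two letters $1$ remain, and so do at least two letters $2$. We arrange all remaining letters into a tent of length $m$. Then (F$_1$) holds.

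We claim that $2u+2-g_2\le d+y$. If the left-hand side exceeds $y$, then $y\le u-1\le\sum_{a\in U}(a-3)$. As $z\le2y$, inequalities (4.3) and (4.4) then give
$$d+y\ge g_1-g_2-y\ge2u+2-g_2.$$

So Lemma 4 yields (R$_1$), unless $s=t=1$ and $g_2\ge2u+2$. In that event the long tent has at least three letters $2$, and we rearrange it so that $p_2=1$ and $q_2\ge2$. We pair its bead $1|23$ with its bead $2|21$. This frees its bead $2|3$, which we give to the rising bead of $112$.

*Case D: $k\ge3$ and $g_2\le u+1$.* Here $u\ge1$. We first show that, with one exception,
$$d\ge u+1,\qquad\text{or}\qquad d\ge u\ \text{ and }\ y\ge1.\tag{4.5}$$
Put $S=\sum_{a\in U}(a-3)$. By (4.3) and (4.4), we have $d\ge u+1+S-z$. This settles $y=0$, and for $y\ge1$ it suffices to show that $z\le S+1$.

If $c=2$, the $y$ tents have the form $2\ast^{a-1}$, and no part was skipped. Thus $z=y\le\min U-2\le S+1$.

If $c\ge3$, they have the form $223^{a-2}$, and $z=2y$. Each of them increases $g_2-g_3$ by $a-4$ and leaves $g_3\ge2$. Their lengths are distinct, so $g_2\ge y+1$, and hence $y\le u$. Moreover, every $a\in U\setminus\{3\}$ satisfies $a-3\ge y+1$. If there are at least two such $a$, then $z\le S$. If there is exactly one, then $y\le2$ and $z\le y+2\le S+1$.

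There remains $U=\{3\}$. Then $y=1$, $g_2=g_3=2$, the tent is $2233$, and $h_2=h_3=4$. So (4.5) holds unless $h_1=4$, in which case $g_1=4$ and $m=5$. This is the exception. Here we discard $2233$ and finish with $112$, $1122$, $23333$. These three tents use all letters $1,2,3$, and they satisfy Lemma 4 for $j=1,2$.

Now assume (4.5). Let $x_1\le\dots\le x_M$ be the unused letters greater than $1$. By (4.2) and (4.3), we have $u+1\le M\le m+u-2$. We form the necklaces
$$1^{a-1}\,\square\quad(a\in U)\qquad\text{and}\qquad1^{m+u-M}\,x_Mx_{M-1}\cdots x_{u+2}\,\square,\tag{4.6}$$
whose boxes are to be filled with $x_1,\dots,x_{u+1}$.

If two of these necklaces have different numbers of letters $1$, the order of the values of their boxes does not depend on the filling. At most two of them have the same number. We fill the boxes in increasing order of value, breaking this possible tie arbitrarily. Consequently:

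> (4.7) Listed by increasing value, the boxes read $x_1\cdots x_{u+1}$, up to at most one transposition of neighbours.

Each necklace in (4.6) has at most one falling bead $2$. It has the form $2|11$, and we pair it with the bead $1|1x$, $x>1$, of the same necklace. This proves (F$_1$).

There are $u+1$ rising beads $1$, so (R$_1$) holds if $d\ge u+1$. Otherwise $d=u$ and $y\ge1$. Since $x_1=x_2=2$, one of the necklaces is $1^{a-1}2$. We pair its rising bead with the rising bead $2$ of a tent with bottom $2$.

**Step 4. The remaining conditions.** We must check (F$_j$) and (R$_j$) for $j\ge2$, and (T). For tents we use the partners from the proof of Lemma 4, so only their sharp ends need attention.

A sharp bottom $j<c$ in Step 2 arises only from rule (i), and afterwards $k=j$. So there is at most one for each $j$, and a later necklace has largest letter $j$. A falling bead $j$ of that necklace is the required partner.

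A tent has a sharp top $j$, with $3\le j\le c$, only if $g_j=1$ when it is formed. Again there is at most one for each $j$. Apart from $j=c$ in the special case, $g_j$ was reduced to $1$ by a tent with bottom $j$, which supplies the partner.

If $e\ge1$, the situation excluded in Step 2 guarantees that $c$ shares a necklace with a smaller letter. So there is a falling bead $c$. This gives (T), unless $\ast$ occurs in (4.6).

Next consider the beads of (4.6), which we call *new*. The only rising new beads have the letter $1$, so they do not affect (R$_j$) for $j\ge2$. Let $2\le j<k$. There are two possibilities.

- *All $g_j$ new beads $j$ are boxes.* A new bead $j+1$ that is not a box has a larger value than every box. By (4.7), all new beads $j+1$ except at most one have larger values than all new beads $j$. The exception has a larger value than $g_j-1\ge1$ of them. For $j<c$, we have $g_{j+1}\le g_j$, so all new beads $j+1$ obtain new beads as partners for (F$_j$). For $j=c$, we obtain (T).
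- *The letter $j$ occurs among $x_{u+2},\dots,x_M$.* Then the only new falling bead $j+1$ is a bead $(j+1)|j$ of the long necklace. That necklace also has a falling bead $j$. This is the partner for (F$_j$) if $j<c$, and it gives (T) if $j=c$.

Thus all conditions of Lemma 3 hold, except possibly (R$_{c-1}$) in the special case. There we distinguish two possibilities.

- The part $3$ was placed in Step 2. Then its necklace is $(c-1)(c-1)c$. Since $h_{c-1}\ge3$, another necklace has a falling bead $c-1$, and Lemma 5 applies.
- Nothing was placed in Step 2. In Case D there is then no rising bead $c-1$, so (R$_{c-1}$) holds. In Case C, Lemma 5 applies. The two beads that it requires lie in the long tent if $c\ge4$, and in the long tent and in $112$ if $c=3$.

In all cases, $\lambda\in\mathcal S_\alpha$. ∎

**Theorem 10.** *Let $\alpha$ be any partition of $n$. Then $\mathcal S_\alpha=\mathcal B_\alpha$ if and only if one of the following holds:*

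1. *$\alpha=(1^n)$;*
2. *$\alpha$ is strict, $\alpha\ne(4,2),(5,3)$, and either $n$ is odd or $1\notin\alpha$.*

*Proof.* For $\alpha=(1^n)$, both sets equal $\{(n)\}$. For strict $\alpha$, the claim follows from Theorem 9, since all exceptional pairs satisfy (1.1). So let $\alpha\ne(1^n)$ have a repeated part.

If $f(\alpha)\ge2$, then $(\lceil n/2\rceil,\lfloor n/2\rfloor)$ lies in $\mathcal B_\alpha$, but not in $\mathcal S_\alpha$, by (4.1).

Otherwise some part $a\ge2$ is repeated. Put $r=r_2(\alpha)$. The hook $(n-r,1^r)$ lies in $\mathcal B_\alpha$. Suppose that a permutation $\sigma$ of cycle type $\alpha$ has this shape. Then $\sigma$ is increasing on a set $I$ of size $n-r$, and decreasing on a set of size $r+1$. The two sets share at most one element, so $\sigma$ is decreasing on the complement of $I$.

No nontrivial cycle is contained in $I$. Hence each of the $r$ nontrivial cycles has exactly one element outside $I$. Let $x<x'$ be these elements for two cycles of length $a$. Then $\sigma(x)>\sigma(x')$. Since $\sigma^i(x)$ and $\sigma^i(x')$ lie in $I$ for $1\le i<a$, it follows that $x=\sigma^a(x)>\sigma^a(x')=x'$, a contradiction. ∎

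## 5. Concluding remarks

(1) Fix $r$. As $n\to\infty$, almost all partitions of $n$ with $r$ parts are strict and have no part $1$. So the proportion of them with $\mathcal S_\alpha=\mathcal B_\alpha$ tends to $1$. This consequence of the conjecture was pointed out in [2].

(2) For repeated parts, the last argument gives further restrictions. Let $m_1\ge m_2\ge\cdots$ be the multiplicities of the parts of $\alpha$ greater than $1$. Then every $\lambda\in\mathcal S_\alpha$ satisfies
$$(n-\lambda_1)+\lambda_2+\dots+\lambda_{k+1}\ \ge\ r_2(\alpha)+m_1+\dots+m_k\qquad(k\ge0).$$
To see this, let $I$ be the set of positions of a longest increasing subsequence. At most $n-\lambda_1-r_2(\alpha)$ cycles have more than one element outside $I$. Among the other nontrivial cycles, those of a given length have their elements outside $I$ in one increasing subsequence. The inequality now follows from Theorem 1. A complete description of $\mathcal S_\alpha$ for cycle types with repeated parts remains open.

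(3) In [2], permutations are constructed from so-called $\alpha$-colourings, in which the entries of each colour of a tableau are permuted along a spiral. The powers $j^p$ in our tents produce similar spirals inside a column. We do not claim that our permutations come from $\alpha$-colourings, so Conjecture 6.2 of [2], on the existence of such colourings, is not addressed here.
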